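# Near-Optimality of Scaled Hermite Approximation in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermite functions are a standard basis on unbounded domains, but their efficiency has long been questioned. In one dimension, a suitable scaling is known to give convergence rates of the same type as domain truncation. We determine how far the scaled Hermite method is from the best possible method on $\mathbb R^d$, for functions concentrated on one ellipsoid in space and another in frequency. With an explicit scaling matrix, it needs at most $\kappa_d\sim\sqrt{\pi d/2}$ times the minimal number of parameters. The comparison is nonasymptotic and allows only a small, dimension-independent enlargement of the ellipsoids. The constant is sharp: no scaling matrix and no downward closed index set improves it. Fourier and sinc methods on any lattice lose a factor exponential in $d$, and Legendre methods on a box lose more than exponentially. Finally, when the space–bandwidth product is proportional to $d$, the optimally scaled Hermite basis is the only one-dimensional basis whose tensor powers are not exponentially worse than optimal.

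## 1. Introduction

A spectral method on $\mathbb R^d$ can truncate the domain, map it to a bounded one, or use a basis that lives on the whole space. Hermite functions are the classical choice of the last kind. They are widely used in quantum dynamics, kinetic theory and stochastic problems, where the number of variables is often large.

Their efficiency has been disputed since Gottlieb and Orszag [12] observed that they resolve waves poorly. Trefethen [28] found Gauss–Hermite quadrature less efficient than simple truncated rules. Lower bounds confirming this for the unscaled rule appear in [11, 17], and root-exponential rates for analytic functions were proved in [29].

Scaling changes the picture, as Tang [26] showed. Jaming, Karoui and Spektor [16] bounded the Hermite error of almost time- and band-limited functions on an interval, with an algebraically small remainder, and asked how far this basis is from optimal. Hu and Yu [13], whose work is our starting point, proved the following estimate on the line. With degree $N$ and scaling factor $\beta$, the error is at most a constant times
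$$\|u\,\mathbb I_{\{|x|>\sqrt{N/8}/\beta\}}\|+\|\mathcal F[u]\,\mathbb I_{\{|k|>\beta\sqrt{N/8}\}}\|+e^{-N/16}\|u\|.$$
By balancing the first two terms they matched the orders of convergence of competing methods. They extended the analysis to generalized Hermite and Laguerre functions in [14].

These are one-dimensional upper bounds, and they leave the practical question open. A constant factor lost in each coordinate becomes an exponential factor in $d$ variables, so a method that is comparable to others on the line could still be useless in high dimensions. Nor do these bounds give a reason to prefer Hermite functions.

The natural benchmark is the number of degrees of freedom of functions concentrated in space and frequency. It was found by Landau and Pollak [20], studied in several variables by Slepian [25] and Landau [19], and recently refined in [15, 18]. That theory treats the dimension as fixed. In physics, bases are often compared by phase-space volume [3, 24], and Bulgac and Forbes [3] argued that sinc bases can be smaller than Hermite bases in nuclear computations.

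In this paper we compare scaled Hermite approximation with all other methods, uniformly in $d$. Its loss grows only like $\sqrt d$, while the loss of the usual truncation methods is at least exponential.

### 1.1. Hermite functions of several variables

Let $\widehat H_m$, $m\ge0$, be the orthonormal Hermite functions on $\mathbb R$. For $n\in\mathbb N_0^d$ and an invertible real matrix $S$, put
$$\widehat H_n(x)=\prod_j\widehat H_{n_j}(x_j),\qquad \widehat H_n^S(x)=|\det S|^{1/2}\widehat H_n(Sx).$$
The orthogonal projection onto the span of $\{\widehat H_n^S:n\in I\}$ is denoted by $\Pi_I^S$. We write $\Pi_N^\beta$ when $S=\beta\,\mathrm{Id}$ and $I$ consists of the indices of total degree at most $N$. A set $I$ is *downward closed* if $n\in I$ and $0\le n'\le n$ imply $n'\in I$.

The norm of complex $L^2(\mathbb R^d)$ is $\|\cdot\|$, and $\mathcal F[u](k)=(2\pi)^{-d/2}\int u(x)e^{-ik\cdot x}dx$. With $\omega_d$ the volume of the unit ball, define
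$$\kappa_d=\frac{(2\pi)^d}{d!\,\omega_d^2}=\sqrt\pi\,\frac{\Gamma(\frac d2+1)}{\Gamma(\frac{d+1}2)} .$$
Thus $\kappa_1=\pi/2$, $\kappa_2=2$ and $\kappa_3=3\pi/4$. Log-convexity of $\Gamma$ gives $\sqrt{\pi d/2}\le\kappa_d\le\sqrt{\pi(d+1)/2}$.

### 1.2. A phase-space picture

Suppose $u$ is negligible for $|x|>L$ and $\mathcal F[u]$ is negligible for $|k|>K$. Then $u$ occupies a product of two balls in the space of pairs $(x,k)$.

The range of $\Pi_N^\beta$ occupies roughly the ellipsoid $\beta^2|x|^2+|k|^2/\beta^2\le2N$. The smallest such ellipsoid containing the product has $\beta^2=K/L$ and $N=LK$. Its volume is $\kappa_d$ times that of the product. The ratio is small because in high dimensions both sets have most of their volume where $|x|\approx L$ and $|k|\approx K$. A box around the spatial ball, in contrast, wastes a factor $2^d/\omega_d$.

This picture is not a proof. When $LK$ is proportional to $d$, volume even miscounts the degrees of freedom by an exponential factor (Remark 3.5).

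We use instead one probability density on phase space, the Husimi density of $u$. It is a noisy joint observation of position, frequency and Hermite index, and the noise concentrates at a rate that does not depend on $d$. The upper bound then becomes a union bound. For the lower bound we cover the Hermite ellipsoid by a few products of ellipsoids, all equivalent under dilation.

### 1.3. What the results say about Hermite methods

For balls of radii $L$ and $K$, the results read as follows.

1. Total degree $LK-d/2$, plus a term of lower order, suffices in every dimension (Theorem 2.1).

2. The resulting number of coefficients is at most $\kappa_d$ times the number any method needs for slightly larger balls. The factor $\kappa_d$ is exact (Theorems 2.2 and 3.1).

3. Fourier and sinc methods lose at least the reciprocal of a sphere packing density (Theorem 3.3). At high resolution, the Hermite method beats them on boxes for $d\ge4$ and on every lattice for $d\ge8$ (Section 4.1).

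4. If $LK$ is proportional to $d$, the Hermite method attains the optimal exponential growth rate of the number of parameters. Among tensor-product bases, this property characterizes the optimally scaled Hermite basis (Theorem 3.4).

Section 2 proves the two estimates that are uniform in $d$. Section 3 treats sharpness and competing methods. Section 4 works out examples, and Section 5 discusses the scope of the results.

## 2. Projection error and its optimality

We first define the scaling and state the main estimates. We then collect some facts on Gaussian wave packets and give the proofs.

### 2.1. Truncation errors and the scaling matrix

Let $A$ and $B$ be real symmetric positive definite matrices. The spatial and frequency truncation errors are
$$E_s(u)=\|u\,\mathbb I_{\{x^TAx>1\}}\|,\qquad E_f(u)=\|\mathcal F[u]\,\mathbb I_{\{k^TBk>1\}}\|.$$
Write $A^{1/2}BA^{1/2}=O^T\Lambda^2O$ with $O$ orthogonal and $\Lambda=\operatorname{diag}(\gamma_1,\dots,\gamma_d)$ positive. Our scaling matrix and index sets are
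$$S_*=\Lambda^{-1/2}OA^{1/2},\qquad I(r)=\Bigl\{n\in\mathbb N_0^d:\ \sum_j\gamma_j\bigl(n_j+\tfrac12\bigr)\le r\Bigr\}.$$
We also put
$$\gamma=\max_j\gamma_j,\qquad t=\frac12\sum_j\gamma_j,\qquad V=\frac1{d!\,\gamma_1\cdots\gamma_d},\qquad q(x)=\sum_j\gamma_jx_j^2 .$$
For balls of radii $L$ and $K$ we have $\gamma_j=1/(LK)$ and $t=d/(2LK)$, and we may take $S_*=\sqrt{K/L}\,\mathrm{Id}$.

The unitary substitution $u(x)=|\det S_*|^{1/2}v(S_*x)$ turns both quadratic forms into $q$ and turns $\Pi_I^{S_*}$ into $\Pi_I:=\Pi_I^{\mathrm{Id}}$. Unless stated otherwise, the proofs use these *normalized coordinates*. The cubes $n+[0,1)^d$ with $n\in I(r)$ lie in the simplex $\{w\ge0:\sum\gamma_jw_j\le r+t\}$, so
$$|I(r)|\le(r+t)^dV. \tag{2.1}$$

For a tolerance $\epsilon$ and $\rho>0$, define
$$\mathcal C(\rho)=\bigl\{u:\ \|u\|\le1,\ \|u\,\mathbb I_{\{x^TAx>\rho\}}\|\le\epsilon,\ \|\mathcal F[u]\,\mathbb I_{\{k^TBk>\rho\}}\|\le\epsilon\bigr\},\qquad \mathcal C=\mathcal C(1).$$

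A *method with $n$ parameters* on a class $\mathcal K$ is a continuous map $\mathcal K\to\mathbb C^n$ followed by an arbitrary map $\mathbb C^n\to L^2$, as in [7]. This includes the projection onto any $n$-dimensional subspace. Let $n_{\rm opt}(\mathcal K,\eta)$ be the least $n$ for which some method has worst-case error at most $\eta$.

If $\mathcal K$ contains the sphere of radius $R$ in a subspace $W$, then
$$n_{\rm opt}(\mathcal K,\eta)\ge\dim W\qquad\text{for all }\eta<R. \tag{2.2}$$
Indeed, by the Borsuk–Ulam theorem, a method with fewer parameters gives the same output for two antipodal points of this sphere.

### 2.2. The main estimates: statements

**Theorem 2.1.** *Let $\sigma>0$ and $r=(\sqrt{1+t}+2\sigma)^2-t$. For every $d$ and every $u\in L^2(\mathbb R^d)$,*
$$\|u-\Pi^{S_*}_{I(r)}u\|^2\le E_s(u)^2+E_f(u)^2+3e^{-\sigma^2/\gamma}\|u\|^2 .$$
*In particular, for balls, with $\beta=\sqrt{K/L}$, $s>0$ and $\sqrt{N+d}\ge\sqrt{LK+d/2}+2s$,*
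$$\|u-\Pi_N^\beta u\|^2\le E_s(u)^2+E_f(u)^2+3e^{-s^2}\|u\|^2 .$$

Except in the proof of Theorem 2.1, we assume from now on that
$$0<\epsilon\le\tfrac1{20},\qquad t\le1,\qquad \theta:=\frac{\gamma}{100},\qquad \sigma:=\sqrt{\gamma\log\frac1{\theta\epsilon^2}}\le1, \tag{2.3}$$
and that $r$ is as in Theorem 2.1. For balls, $t\le1$ is Heisenberg's condition $LK\ge d/2$. Note that $e^{-\sigma^2/\gamma}=\theta\epsilon^2$. Since $\gamma\le2t\le2$, the logarithm exceeds $1$, so $\gamma\le\sigma^2\le1$.

**Theorem 2.2.** *There is an absolute constant $C$ such that the following holds under (2.3), in every dimension. The projection $\Pi^{S_*}_{I(r)}$ has error at most $3\epsilon$ on $\mathcal C$. Moreover, for every $\eta<1$,*
$$|I(r)|\le\kappa_d\;n_{\rm opt}\bigl(\mathcal C(1+C\sigma),\eta\bigr), \tag{2.4}$$
*and for every integer $m\ge1$,*
$$|I(r)|\le1.1\,m\;n_{\rm opt}\Bigl(\mathcal C\bigl(\sec\tfrac{\pi}{m+2}+C\sigma\bigr),\eta\Bigr). \tag{2.5}$$

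**Remark 2.3.**

1. Theorem 2.1 has the three error components of [13], but none of its constants depends on $d$ or on the shape of the ellipsoids.

2. The margin $\sigma$ depends only on $\epsilon$ and on the smallest space–bandwidth product $1/\gamma$. The enlargement can change the count substantially when $d\sigma$ is large. Theorems 3.1 and 3.4 give comparisons with no enlargement.

3. In (2.5) the dimension does not appear at all. For $m=20$, the Hermite method uses at most $22$ times the optimal number of parameters for space–bandwidth products larger by the factor $1.011+C\sigma$.

### 2.3. Gaussian wave packets

For a unit vector $\psi$ and $z=(y,\xi)\in\mathbb R^{2d}$, put $\psi_z(x)=e^{i\xi\cdot x}\psi(x-y)$. Plancherel's theorem gives
$$\frac1{(2\pi)^d}\int|(u,\psi_z)|^2d\xi=\int|u(x)|^2|\psi(x-y)|^2dx. \tag{2.6}$$
The same identity holds for the integral over $y$, with $\mathcal F[u]$, $\mathcal F[\psi]$ and $\xi$ on the right.

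Let $g=\widehat H_0=\pi^{-d/4}e^{-|x|^2/2}$ and $w=(y+i\xi)/\sqrt2$. The generating function of the Hermite polynomials gives
$$g_z=e^{iy\cdot\xi/2-|w|^2/2}\sum_n\frac{w^n}{\sqrt{n!}}\,\widehat H_n . \tag{2.7}$$
Hence the numbers $|(g_z,\widehat H_n)|^2$ form a product of Poisson laws with means $|w_j|^2=(y_j^2+\xi_j^2)/2$.

The Husimi density of a unit vector $u$ is $Q_u(z)=(2\pi)^{-d}|(u,g_z)|^2$. The next lemma is classical; see [9] for the underlying formulas. Throughout, $G$ is a centered Gaussian vector with covariance $\frac12\mathrm{Id}$.

**Lemma 2.4.** *Let $(Y,\Xi)$ have density $Q_u$, and put $J_j=(Y_j^2+\Xi_j^2)/2$.*

*(a) $Y$ has the law of $X+G$, where $X$ has density $|u|^2$ and is independent of $G$. The same holds for $\Xi$ with $|\mathcal F[u]|^2$.*

*(b) The law of $J$ is obtained by drawing an index $\mathbf n$ with $\mathbb P(\mathbf n=n)=|(u,\widehat H_n)|^2$, and then drawing independent Gamma variables $J_j$ of shape $\mathbf n_j+1$ and scale $1$.*

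*Proof.* Part (a) is (2.6). For (b), write $w_j=\sqrt{J_j}\,e^{i\varphi_j}$, so that $dy\,d\xi=dJ\,d\varphi$. Insert (2.7) into $Q_u$ and integrate over the angles. The cross terms vanish, and the density of $J$ is $\sum_n|(u,\widehat H_n)|^2\prod_je^{-J_j}J_j^{n_j}/n_j!$. ∎

One Chernoff bound covers all the noise that we meet.

**Lemma 2.5.** *Let $U$ be one of the following random variables, with mean $\mu$:*

- *$q(x+G)$ for a fixed $x$, where $\mu=q(x)+t$;*
- *$\sum\gamma_jJ_j$ with independent Gamma variables of shape $n_j+1$, where $\mu=\sum\gamma_j(n_j+1)$;*
- *$\sum\gamma_j\mathbf n_j$ with independent Poisson variables of mean $\nu_j$, where $\mu=\sum\gamma_j\nu_j$.*

*For $s>0$, each of the events $\{\sqrt U\ge\sqrt\mu+s\}$ and $\{\sqrt U\le\sqrt\mu-s\}$ has probability at most $e^{-s^2/\gamma}$.*

*Proof.* For $\tau<1/\gamma$, the three values of $\log\mathbb Ee^{\tau U}$ are
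$$\sum_j\Bigl[\frac{\tau\gamma_jx_j^2}{1-\tau\gamma_j}-\frac12\log(1-\tau\gamma_j)\Bigr],\qquad-\sum_j(n_j+1)\log(1-\tau\gamma_j),\qquad\sum_j\nu_j(e^{\tau\gamma_j}-1).$$
For $v<1$, both $-\log(1-v)$ and $e^v-1$ are at most $v/(1-v)$. Also $\tau/(1-\tau\gamma_j)\le\tau/(1-\tau\gamma)$ for either sign of $\tau$. In all three cases, therefore,
$$\log\mathbb Ee^{\tau U}\le\frac{\tau\mu}{1-\tau\gamma}.$$
For a threshold $h>0$ choose $1-\tau\gamma=\sqrt{\mu/h}$. Then $\tau$ has the sign of $h-\mu$, and
$$\frac{\tau\mu}{1-\tau\gamma}-\tau h=-\frac{(\sqrt h-\sqrt\mu)^2}{\gamma}.$$
Markov's inequality gives both bounds. The degenerate cases are trivial or follow by taking limits. ∎

### 2.4. Proof of Theorem 2.1

Let $\|u\|=1$, $p=e^{-\sigma^2/\gamma}$ and $R=\sqrt{1+t}$. With $(Y,\Xi)$ as in Lemma 2.4, consider
$$U=\tfrac12\bigl(q(Y)+q(\Xi)\bigr)=\sum_j\gamma_jJ_j .$$
We have $\mathbb P(q(X)>1)=E_s(u)^2$. Conditioning on $X$ and using Lemma 2.5, we obtain
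$$\mathbb P\bigl(\sqrt{q(Y)}>R+\sigma\bigr)\le E_s(u)^2+p,\qquad \mathbb P\bigl(\sqrt{q(\Xi)}>R+\sigma\bigr)\le E_f(u)^2+p. \tag{2.8}$$
Hence $\mathbb P(\sqrt U>R+\sigma)\le E_s^2+E_f^2+2p$.

Now condition on $\mathbf n$. If $\mathbf n\notin I(r)$, the conditional mean of $U$ exceeds $r+t=(R+2\sigma)^2$. Lemma 2.5 then gives $\sqrt U>R+\sigma$ with conditional probability at least $1-p$. Therefore
$$(1-p)\,\mathbb P(\mathbf n\notin I(r))\le E_s^2+E_f^2+2p .$$
Since $\mathbb P(\mathbf n\notin I(r))=\|u-\Pi_{I(r)}u\|^2\le1$, the first claim follows. For balls take $\sigma=s\sqrt\gamma$; the condition on $N$ ensures that every index in $I(r)$ has total degree at most $N$. ∎

### 2.5. Localization operators

For a bounded measurable set $\Omega\subset\mathbb R^{2d}$, the localization operator [6] is
$$T_\Omega^\psi u=(2\pi)^{-d}\int_\Omega(u,\psi_z)\,\psi_z\,dz .$$
It satisfies $0\le T_\Omega^\psi\le1$ and has trace $|\Omega|/(2\pi)^d$. Let $T_{a,b}$ be the operator with $\psi=g$ and
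$$\Omega_{a,b}=\{q(y)\le a,\ q(\xi)\le b\}.$$
By the definitions of $V$ and $\kappa_d$,
$$\operatorname{tr}T_{a,a}=a^dV/\kappa_d. \tag{2.9}$$

The next lemma shows that even eigenvalues as small as $\theta$ produce well-concentrated functions.

**Lemma 2.6.** *Let $a,b\ge t$, and put $a'=(\sqrt a+\sigma)^2-t$ and $b'=(\sqrt b+\sigma)^2-t$. Let $W$ be the span of the eigenvectors of $T=T_{a,b}$ with eigenvalue greater than $\theta$. Then, for $\eta<1$ and every finite $I$,*
$$n_{\rm opt}\bigl(\mathcal C(\sqrt{a'b'}),\eta\bigr)\ \ge\ \dim W\ \ge\ \operatorname{tr}(\Pi_IT)-\theta|I| .$$

*Proof.* The second inequality follows from $T\le P_W+\theta$, where $P_W$ is the projection onto $W$.

Let $D=\{q>a'\}$. For $x\in D$ we have $\sqrt{q(x)+t}>\sqrt a+\sigma$. If $v$ is supported in $D$, then (2.6) and Lemma 2.5 give
$$(Tv,v)\le\int|v(x)|^2\,\mathbb P\bigl(q(x+G)\le a\bigr)\,dx\le\theta\epsilon^2\|v\|^2 .$$
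Thus $\|\mathbb I_DT^{1/2}\|^2\le\theta\epsilon^2$. Every $u\in W$ can be written as $T^{1/2}v$ with $\|v\|^2\le\|u\|^2/\theta$. Hence $\|u\,\mathbb I_{\{q>a'\}}\|\le\epsilon\|u\|$. In the same way, $\|\mathcal F[u]\,\mathbb I_{\{q>b'\}}\|\le\epsilon\|u\|$.

A unitary dilation changes the pair of levels $(a',b')$ into $(\sqrt{a'b'},\sqrt{a'b'})$. It therefore maps the unit sphere of $W$ into $\mathcal C(\sqrt{a'b'})$, and (2.2) applies. ∎

### 2.6. Proof of Theorem 2.2

By Theorem 2.1, the squared error on $\mathcal C$ is at most $(2+3\theta)\epsilon^2\le9\epsilon^2$. All constants implied by $O(\cdot)$ below are absolute. In particular, $r=1+O(\sigma)$.

*Step 1: proof of (2.5).* We may assume $m\le1/\gamma$. For larger $m$, use the result for $m'=\lfloor1/\gamma\rfloor$, since $\sec\frac\pi{m'+2}=1+O(\gamma^2)$.

The set $I(r)$ contains $0$. Let $(Y,\Xi)$ have the density $|I(r)|^{-1}\sum_{n\in I(r)}Q_{\widehat H_n}$. By Lemmas 2.4 and 2.5, with probability at least $1-3\theta$ we have
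$$\tfrac12\bigl(q(Y)+q(\Xi)\bigr)\le(\sqrt{r+t}+\sigma)^2,\qquad q(Y)\ge t-2\sigma,\qquad q(\Xi)\ge t-2\sigma .$$
On this event, the point $\bigl((q(Y)-t)_+,(q(\Xi)-t)_+\bigr)$ lies in the triangle
$$\{(v_1,v_2):v_1,v_2\ge0,\ v_1+v_2\le2r_1\},\qquad r_1=(\sqrt{r+t}+\sigma)^2-t+2\sigma=1+O(\sigma).$$

We cover this triangle by $m$ rectangles of equal area. Put $\varphi=\pi/(m+2)$ and
$$a_i=\frac{r_1\sin i\varphi}{\cos\varphi\,\sin(i+1)\varphi}\quad(0\le i\le m),\qquad b_i=2r_1-a_{i-1}=\frac{r_1\sin(i+1)\varphi}{\cos\varphi\,\sin i\varphi}\quad(1\le i\le m).$$
Then $0=a_0<a_1<\dots<a_m=2r_1$ and $a_ib_i=r_1^2\sec^2\varphi$. A point of the triangle with $a_{i-1}\le v_1\le a_i$ lies in $[0,a_i]\times[0,b_i]$. So for some $i$, the operator $T=T_{a_i+t,\,b_i+t}$ satisfies
$$\frac{\operatorname{tr}(\Pi_{I(r)}T)}{|I(r)|}=\mathbb P\bigl((Y,\Xi)\in\Omega_{a_i+t,\,b_i+t}\bigr)\ge\frac{1-3\theta}m .$$
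Since $\theta\le\theta m\le1/100$, Lemma 2.6 gives $\dim W\ge0.96\,|I(r)|/m$. In that lemma $a'=a_i+O(\sigma)$ and $b'=b_i+O(\sigma)$, with $a_i,b_i=O(1)$. Hence $\sqrt{a'b'}=\sec\varphi+O(\sigma)$, which proves (2.5).

*Step 2: proof of (2.4) when $d\sigma>c_0$.* Here $c_0\le1$ is the absolute constant chosen in Step 3. Take $m=\lfloor\kappa_d/1.1\rfloor\ge1$ in (2.5). Then $m+2\ge\sqrt d$, so $\sec\frac\pi{m+2}=1+O(1/d)=1+O(\sigma)$.

*Step 3: proof of (2.4) when $d\sigma\le c_0$.* Now $t\le d\sigma^2/2\le\sigma$. Put
$$a=(1+\sigma)(r+t),\qquad r'=(\sqrt a+\sigma)^2+t .$$
For $z\in\Omega_{a,a}$, formula (2.7) and the Poisson case of Lemma 2.5 give $\|\Pi_{I(r')}g_z\|^2\ge1-\theta$. By (2.9),
$$\operatorname{tr}(\Pi_{I(r')}T_{a,a})\ge(1-\theta)\,a^dV/\kappa_d .$$
Since $(r'+t)/a=1+O(\sigma)$, we can fix $c_0$ so small that (2.1) gives $|I(r')|\le2a^dV$. Moreover, $\theta(1+2\kappa_d)\le5d\sigma^2/100\le\sigma/2$. Lemma 2.6 and (2.1) now yield
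$$\dim W\ge\Bigl(1-\frac\sigma2\Bigr)(1+\sigma)^d\,\frac{(r+t)^dV}{\kappa_d}\ge\frac{|I(r)|}{\kappa_d}.$$
Here $a'=b'=1+O(\sigma)$, so the proof is complete. ∎

## 3. Sharpness and comparison with other spectral methods

The lower bounds for particular methods use Gaussian test functions. Put
$$\rho_0=(1-\sigma)^2-t,$$
and assume $\rho_0>0$. Lemma 2.5 shows that, in normalized coordinates,
$$g_z\in\mathcal C\qquad\text{for all }z\in\Omega_{\rho_0,\rho_0}. \tag{3.1}$$

### 3.1. The exact cost in a fixed dimension

Let $n_{\rm H}(\mathcal K,\eta)$ be the least $|I|$ for which $\Pi_I^S$ has error at most $\eta$ on $\mathcal K$. The minimum runs over all invertible matrices $S$ and all downward closed sets $I$.

**Theorem 3.1.** *Fix $d$, and let $A$, $B$ and $\epsilon$ vary so that $\sigma\to0$. Then*
$$n_{\rm opt}(\mathcal C,3\epsilon)\sim V/\kappa_d,\qquad n_{\rm H}(\mathcal C,3\epsilon)\sim|I(r)|\sim V .$$

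Thus $S_*$ and $I(r)$ solve the optimal scaling problem asymptotically, and $\kappa_d$ cannot be lowered in (2.4). The main step is a lower bound that is uniform over all scaling matrices.

**Lemma 3.2.** *Let $\gamma\le\tau\le1$. Let $\psi$ be a unit vector such that, for all $v\in\mathbb R^d$,*
$$\int(v\cdot x)^2|\psi|^2dx\le\tfrac\tau2\,v^TA^{-1}v,\qquad\int(v\cdot k)^2|\mathcal F[\psi]|^2dk\le\tfrac\tau2\,v^TB^{-1}v .$$
*Put $E=\{y^TAy\le1\}$ and $F=\{\xi^TB\xi\le1\}$. Suppose $S$ is invertible, $I$ is downward closed, and $\|\psi_z-\Pi_I^S\psi_z\|^2<\frac12$ for all $z\in E\times F$. Then $|I|\ge(1-C_d\sqrt\tau)V$, where $C_d$ depends only on $d$.*

*Proof.* The hypotheses, $\gamma$, and $V=1/(d!\sqrt{\det AB})$ are invariant under linear changes of variables. So we assume $S=\mathrm{Id}$ and keep $A$ and $B$ general.

Put $m_j=(A^{-1})_{jj}+(B^{-1})_{jj}$. Since $A^{-1}\ge B/\gamma^2$ and $B_{jj}(B^{-1})_{jj}\ge1$, we have $m_j\ge2/\gamma\ge2/\tau$. Let $E_2$ and $F_2$ be the images of $E$ and $F$ under $x\mapsto(x_1^2,\dots,x_d^2)$. Define
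$$\mathcal J=\tfrac12(E_2+F_2),\qquad\mathcal D=\{w\ge0:\ w\le J^0\text{ for some }J^0\in\mathcal J\}\subset\prod_j[0,m_j].$$

*The set $I$ almost fills $\mathcal D$.* Fix $z\in E\times F$, put $J_j^0=(y_j^2+\xi_j^2)/2$, and apply Lemma 2.4 to $u=\psi_z$. By part (a), the vector $(Y_j-y_j,\Xi_j-\xi_j)$ has second moment at most $\frac\tau2m_j+1\le\tau m_j$. Since $y_j^2+\xi_j^2\le m_j$, it follows that
$$\mathbb E|J_j-J_j^0|\le\tfrac32\sqrt\tau\,m_j,\qquad\mathbb EJ_j\le2m_j .$$
By part (b), $\mathbb E|J_j-\mathbf n_j-1|\le(\mathbb EJ_j)^{1/2}\le\sqrt\tau\,m_j$. Together with $1\le\frac12\sqrt\tau\,m_j$, this gives $\mathbb E|\mathbf n_j-J_j^0|\le3\sqrt\tau\,m_j$.

Put $s_j=6d\sqrt\tau\,m_j$. Markov's inequality shows that $\mathbf n\ge J^0-s$ with probability at least $\frac12$. As $\mathbb P(\mathbf n\notin I)<\frac12$, some $n\in I$ satisfies $n\ge J^0-s$. Because $I$ is downward closed, the integer part of $w-s$ lies in $I$ for every $w\in\mathcal D$ with $w\ge s$. Therefore
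$$|I|\ge|\mathcal D|-6d^2\sqrt\tau\prod_jm_j. \tag{3.2}$$

If $y$ is uniform in $E$, each $y_j/\sqrt{(A^{-1})_{jj}}$ is distributed as one coordinate of a uniform point in the unit ball. A union bound gives a constant $c_d>0$ and a point $y\in E$ with $y_j^2\ge c_d(A^{-1})_{jj}$ for all $j$. The same holds for $F$, so $|\mathcal D|\ge\prod_j(c_dm_j/2)$. With (3.2), we get $|I|\ge(1-C_d\sqrt\tau)|\mathcal D|$.

*The volume of $\mathcal D$ is at least $V$.* The squaring map is at most $2^d$-to-one and has Jacobian $2^d\prod|x_j|$. This and homogeneity give
$$|E_2|\ge\int_E\prod_j|x_j|\,dx=\frac1{d!}\int_{\mathbb R^d}e^{-x^TAx}\prod_j|x_j|\,dx .$$
Substitute $x=Rv$, where $R$ is lower triangular with positive diagonal and $RR^T=A^{-1}$. Integrate in the order $v_d,\dots,v_1$, using $\int|c+R_{jj}v|e^{-v^2}dv\ge R_{jj}$ for real $c$. The last integral is then at least $(\det R)^2$.

Thus $|E_2|\ge1/(d!\det A)$, and likewise $|F_2|\ge1/(d!\det B)$. By the Brunn–Minkowski inequality,
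$$|\mathcal D|\ge|\mathcal J|\ge\sqrt{|E_2||F_2|}\ge V.\qquad∎$$

*Proof of Theorem 3.1.* Here $\gamma$ and $t$ tend to $0$. Theorem 2.2 and (2.1) give $n_{\rm H}\le|I(r)|\le(1+o(1))V$. For the reverse bound, apply Lemma 3.2 to $A/\rho_0$ and $B/\rho_0$, with $\psi=g$ and $\tau=\gamma/\rho_0$. Its hypothesis holds by (3.1).

For $n_{\rm opt}$ we use the standard trace argument [1, 19]. The number of eigenvalues of $T=T_\Omega^\psi$ above $\frac12$ differs from $\operatorname{tr}T$ by at most $2\operatorname{tr}(T-T^2)$. Moreover,
$$\operatorname{tr}T^2/\operatorname{tr}T=\mathbb P(z+z'\in\Omega),$$
where $z$ is uniform in $\Omega$, and $z'$ is independent with density $(2\pi)^{-d}|(\psi,\psi_{z'})|^2$. If $\psi$ is fixed and $\Omega$ is a product of two ellipsoids whose semiaxes all tend to infinity, this probability tends to $1$. In that case
$$\#\{\text{eigenvalues of }T_\Omega^\psi\text{ above }\tfrac12\}\sim|\Omega|/(2\pi)^d. \tag{3.3}$$

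Lemma 2.6 with $a=b=(1-\sigma)^2$, together with (2.9) and (3.3), gives $n_{\rm opt}\ge(1-o(1))V/\kappa_d$.

Next take $a=(\sqrt{1+t}+\sigma)^2$. By (2.8), every $u\in\mathcal C$ satisfies $((1-T_{a,a})u,u)\le3\epsilon^2$. The projection onto the eigenvectors with eigenvalue above $\frac12$ therefore has squared error at most $6\epsilon^2$. Its rank is $(1+o(1))V/\kappa_d$. ∎

### 3.2. Fourier, sinc and Legendre methods

A *Fourier method* is specified by a lattice $\mathcal L$, a measurable fundamental domain $D$, and any finite set of frequencies $k$ with $k\cdot\mathcal L\subset2\pi\mathbb Z$. It projects onto the span of the functions $\mathbb I_D(x)e^{ik\cdot x}$. A *sinc method* does the same to $\mathcal F[u]$. A *Legendre method* projects onto any finite set of tensor Legendre polynomials on a box $\prod_j[-T_j,T_j]$, extended by zero.

Let $\Delta(\mathcal L)$ be the largest density of a packing by $\mathcal L$-translates of a multiple of the spatial ellipsoid. For a sinc method, use the frequency ellipsoid. The link between sampling lattices and packings goes back to [22], and the cost of boxes for isotropic problems is discussed in [27].

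**Theorem 3.3.** *Suppose a method with $M$ basis functions has error at most $3\epsilon$ on $\mathcal C$.*

*(a) For a Fourier or sinc method,*
$$M\ge\frac{1-9\epsilon^2}{\Delta(\mathcal L)}\cdot\frac{\rho_0^dV}{\kappa_d}.$$

*(b) For a Legendre method, when the two ellipsoids are balls,*
$$M\ge(1-9\epsilon^2)\,\frac{0.8^d}{\omega_d}\cdot\frac{\rho_0^dV}{\kappa_d}.$$

*Proof.* Let $\phi_1,\dots,\phi_M$ be the orthonormal basis functions in normalized coordinates, and put $E_0=\{q\le\rho_0\}$. Then $|E_0|^2/(2\pi)^d=\rho_0^dV/\kappa_d$. By (3.1), $\sum_i|(\phi_i,g_{(0,\xi)})|^2\ge1-9\epsilon^2$ for $\xi\in E_0$. Integrating in $\xi$ and using (2.6) gives
$$(1-9\epsilon^2)\frac{|E_0|}{(2\pi)^d}\le\sum_{i=1}^M\int|\phi_i|^2g^2dx. \tag{3.4}$$

(a) By symmetry it suffices to treat Fourier methods. The right side of (3.4) is at most $M/|D|$.

Suppose that $l\in\mathcal L\setminus\{0\}$ and $l/2\in E_0$. Both functions $g(\cdot\pm l/2)$ lie in $\mathcal C$, so each has more than half of its squared norm in $D$. This is impossible, because $D+l/2$ and $D-l/2$ are essentially disjoint. Hence the translates of $E_0$ form a packing, and $|D|\ge|E_0|/\Delta(\mathcal L)$. This proves (a).

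(b) Now $E_0$ is a ball, of radius $R$ say. Testing with $g(\cdot-Re_j)$ shows that $T_j\ge R$ for all $j$.

An orthonormal Legendre polynomial $p$ on $[-T,T]$ satisfies $p(x)^2\le\frac2\pi(T^2-x^2)^{-1/2}$; see [21, Section 18.14]. Splitting the integral at $|x|=T/2$ gives
$$\int_{-T}^Tp(x)^2\,\frac{e^{-x^2}}{\sqrt\pi}\,dx\le\frac4{\pi\sqrt3\,T}+\frac{e^{-T^2/4}}{\sqrt\pi}\le\frac{1.25}T .$$
So the right side of (3.4) is at most $M(0.8R)^{-d}$. Since $R^d=|E_0|/\omega_d$, this proves (b). ∎

Blichfeldt's bound [5, Chapter 1] states that every sphere packing has density at most $\frac{d+2}2\,2^{-d/2}$. If $t,\sigma\le1/50$, then $\rho_0/(r+t)>0.85$. By (2.1), every Fourier or sinc method then satisfies
$$\frac{M}{|I(r)|}\ge\frac{1.9}{(d+2)\kappa_d}\,1.2^{\,d}\qquad\text{in every dimension.}$$
For balls and rectangular lattices, $\Delta(\mathcal L)\le2^{-d}\omega_d$. Since $1/\omega_d=d^{d/2}e^{O(d)}$, methods on boxes lose a superexponential factor.

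### 3.3. Application: the only optimal tensor-product basis

We now let $d\to\infty$ with a fixed space–bandwidth product per coordinate, $LK=\lambda d$. After a dilation we may take $L=K$, and then the optimal scaling factor is $\beta=1$.

For $s>0$ put
$$\mathcal E(s)=(1+s)\log(1+s)-s\log s,\qquad\mu_m=\frac{s^m}{(1+s)^{m+1}} .$$
We measure the distance of an orthonormal basis $\Phi=(\phi_l)$ of $L^2(\mathbb R)$ from the Hermite basis by
$$\delta_s(\Phi)=\frac14\sum_{m\ge0}(\mu_m-\mu_{m+1})^2\Bigl(1-\max_l|(\phi_l,\widehat H_m)|^2\Bigr).$$
This vanishes exactly when $\Phi$ is the Hermite basis, up to order and unimodular factors.

**Theorem 3.4.** *Fix $\lambda>\frac12$ and put $s=\lambda-\frac12$. Let $\mathcal C$ be the class for balls of radii $L=K=\sqrt{\lambda d}$, with $\epsilon\le\frac1{20}$ and $\log(1/\epsilon)=o(d)$. As $d\to\infty$, the following hold.*

*(a) Both $\log n_{\rm opt}(\mathcal C,3\epsilon)$ and $\log|I(r)|$ equal $d\,\mathcal E(s)+o(d)$.*

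*(b) Let $\Phi_1,\dots,\Phi_d$ be any orthonormal bases of $L^2(\mathbb R)$, possibly depending on $d$. Let $I$ be any finite subset of their tensor-product basis such that the projection onto its span has error at most $3\epsilon$ on $\mathcal C$. Then*
$$\log|I|\ge d\,\mathcal E(s)+\sum_{j=1}^d\delta_s(\Phi_j)-o(d),$$
*where the $o(d)$ term does not depend on the bases or on $I$.*

In particular, the tensor powers of any fixed basis other than the Hermite basis need exponentially more terms, whatever index set is used. This covers orthonormal mapped bases, wavelet bases, and Hermite bases with a fixed wrong scaling factor.

The proof of (b) adapts the typical-subspace idea of Schumacher [23]. It also uses the principle that measuring a state outside its eigenbasis raises its entropy; see [2].

*Proof.* Here $\sigma\to0$ and $t=1/(2\lambda)$.

(a) The set $I(r)$ consists of the indices of total degree at most $N=(s+o(1))d$. Stirling's formula gives $\log\binom{N+d}d=d\,\mathcal E(s)+o(d)$, which also bounds $\log n_{\rm opt}$ from above. For the lower bound, apply (2.4) with $\lambda'\in(\frac12,\lambda)$ in place of $\lambda$. The enlarged class lies in $\mathcal C$ for large $d$. Now let $\lambda'\uparrow\lambda$.

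(b) Put $s_d=\lambda\rho_0$, so that $s_d\to s$. Until the last step, $\mu_m$ and $\delta$ are taken at $s_d$.

Let the $2d$ coordinates of $z$ be independent centered Gaussians of variance $s_d$. By (3.1), $g_z\in\mathcal C$ whenever $|y|^2\le s_dd$ and $|\xi|^2\le s_dd$. This event has probability tending to $\frac14$. For a tensor basis function $\phi_n$, put $p_n=\mathbb E|(g_z,\phi_n)|^2$. Then, for large $d$,
$$\sum_{n\in I}p_n\ge\tfrac15,\qquad p_n=\prod_jp^{(j)}_{n_j}, \tag{3.5}$$
where $p^{(j)}$ is the corresponding one-dimensional sequence for $\Phi_j$.

Fix $j$ and drop it from the notation. The matrix $P_{lm}=|(\phi_l,\widehat H_m)|^2$ is doubly stochastic. In (2.7), the variable $|w_j|^2$ is exponential with mean $s_d$, and its angle is independent and uniform. Averaging gives
$$p_l=\sum_mP_{lm}\mu_m .$$
Let $v_l$ be the variance of $\mu_m$ when $m$ has the law $(P_{lm})_m$. For $m'\ne m$ we have $|\mu_m-\mu_{m'}|\ge\mu_m-\mu_{m+1}$. Hence
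$$\sum_lv_l=\frac12\sum_{l,m,m'}P_{lm}P_{lm'}(\mu_m-\mu_{m'})^2\ge\frac12\sum_m(\mu_m-\mu_{m+1})^2\sum_lP_{lm}(1-P_{lm})\ge2\delta(\Phi).$$
For $1<\alpha\le2$, the function $x^\alpha-\frac12\alpha(\alpha-1)x^2$ is convex on $[0,1]$. By Jensen's inequality and $\sum_m\mu_m^\alpha\le1$,
$$\sum_lp_l^\alpha\le\sum_m\mu_m^\alpha-(\alpha-1)\delta(\Phi)\le e^{-(\alpha-1)\delta(\Phi)}\sum_m\mu_m^\alpha=\frac{e^{-(\alpha-1)\delta(\Phi)}}{(1+s_d)^\alpha-s_d^\alpha}.$$

Hölder's inequality applied to (3.5) gives $5^{-\alpha}\le|I|^{\alpha-1}\prod_j\sum_l(p_l^{(j)})^\alpha$. Therefore
$$\log|I|\ge d\,\frac{\log\bigl((1+s_d)^\alpha-s_d^\alpha\bigr)}{\alpha-1}+\sum_j\delta_{s_d}(\Phi_j)-\frac{\alpha\log5}{\alpha-1}.$$
Take $\alpha=1+d^{-1/2}$. The first fraction tends to $\mathcal E(s)$, and the last term is $O(\sqrt d)$. Finally, $\delta_{s_d}(\Phi)\to\delta_s(\Phi)$ uniformly in $\Phi$. ∎

**Remark 3.5.** In this regime the phase-space volume $V/\kappa_d$ has exponent $1+\log\lambda$. The true exponent is strictly smaller, because
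$$\mathcal E(\lambda-\tfrac12)=\int_{\lambda-1/2}^{\lambda+1/2}(1+\log v)\,dv<1+\log\lambda .$$
By Theorem 3.3, Fourier, sinc and Legendre methods on boxes need at least $d^{d/2}e^{-O(d)}$ terms here.

## 4. Examples and discussion

### 4.1. Hermite functions overtake truncation in dimension four

Consider balls, fix $d$, and let $\sigma,\epsilon\to0$. Table 1 lists the limiting cost of each method divided by $n_{\rm opt}$. The Hermite row is exact, by Theorem 3.1. The other two rows are the lower bounds of Theorem 3.3(a), evaluated with the optimal lattice packing densities from [4, 5].

| $d$ | 1 | 2 | 3 | 4 | 6 | 8 | 24 |
|---|---|---|---|---|---|---|---|
| Scaled Hermite | 1.57 | 2.00 | 2.36 | 2.67 | 3.20 | 3.66 | 6.20 |
| Fourier or sinc, box | 1.00 | 1.27 | 1.91 | 3.24 | 12.4 | 63.1 | $8.7\cdot10^9$ |
| Fourier or sinc, best lattice | 1.00 | 1.10 | 1.35 | 1.62 | 2.68 | 3.94 | 518 |

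*Table 1. Cost relative to the best possible method.*

For $d\ge9$ we have $2^{d/2+1}/(d+2)>\sqrt{\pi(d+1)/2}\ge\kappa_d$. So Blichfeldt's bound and the column $d=8$ show that the Hermite method is strictly cheaper than every lattice method for all $d\ge8$. Direct evaluation for $4\le d\le7$ then shows that it is strictly cheaper than box methods for all $d\ge4$. The column $d=3$ is consistent with the observations in [3].

### 4.2. Exact sub-geometric rates

For functions with decay $e^{-|x|^a}$ in space and $e^{-|k|^b}$ in frequency, Hu and Yu [13] obtained the rate $\exp(-cN^{ab/(a+b)})$ on the line. In the sub-geometric range we can identify the constant and compare it with all methods. Let
$$\mathcal G=\bigl\{u:\ \|u\,\mathbb I_{\{|x|>R\}}\|\le e^{-R^a},\ \|\mathcal F[u]\,\mathbb I_{\{|k|>R\}}\|\le e^{-R^b}\ \text{ for all }R\ge0\bigr\}.$$

**Corollary 4.1.** *Fix $d$ and $a,b>0$ with $1/a+1/b>1$. As $\eta\to0$,*
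$$n_{\rm H}(\mathcal G,\eta)\sim\frac{(\log(1/\eta))^{d/a+d/b}}{d!}\sim\kappa_d\,n_{\rm opt}(\mathcal G,\eta).$$
*In particular, the best worst-case error of $\Pi_N^\beta$ over $\beta$ is $\exp\bigl(-(1+o(1))N^{ab/(a+b)}\bigr)$.*

*Proof.* Take $\epsilon=\eta/3$ and balls of radii $(\log\frac1\epsilon)^{1/a}$ and $(\log\frac1\epsilon)^{1/b}$. Then $\mathcal G\subset\mathcal C$ and $\sigma\to0$. Theorem 3.1 gives both upper bounds, and the Hermite bound is attained by some $\Pi_N^\beta$.

For the lower bounds choose $a'>a$ and $b'>b$ with $1/a'+1/b'>1$. By the nontriviality of the Gelfand–Shilov spaces [10, Chapter IV, §8], and by taking tensor products, there is a unit vector $\psi$ with
$$|\psi(x)|\le Ce^{-c|x|^{a'}},\qquad|\mathcal F[\psi](k)|\le Ce^{-c|k|^{b'}} .$$
Fix $0<\rho<1$, and put $L=(\log\frac1{2\eta})^{1/a}$, $K=(\log\frac1{2\eta})^{1/b}$ and $\Omega=\{|y|\le\rho L,\ |\xi|\le\rho K\}$.

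Let $u$ be either $\psi_z$ with $z\in\Omega$, or a unit vector in the span of the eigenvectors of $T_\Omega^\psi$ with eigenvalue above $\frac12$. For small $\eta$ and all $R\ge L$,
$$\|u\,\mathbb I_{\{|x|>R\}}\|^2\le2\|\psi\,\mathbb I_{\{|x|>(1-\rho)R\}}\|^2\le e^{-2R^a}.$$
The first inequality is immediate for $\psi_z$, and follows from (2.6) as in Lemma 2.6 in the other case. For $R\le L$ we have $2\eta\le e^{-R^a}$. The same estimates hold in frequency, so $2\eta u\in\mathcal G$.

Now (2.2) and (3.3) give $n_{\rm opt}\ge(1-o(1))(\rho^2LK)^d/(d!\,\kappa_d)$. Lemma 3.2, applied to balls of radii $\rho L$ and $\rho K$ with $\tau=O(\min(L,K)^{-2})$, gives $n_{\rm H}\ge(1-o(1))(\rho^2LK)^d/d!$. Let $\rho\uparrow1$. The last assertion follows from $\binom{N+d}d\sim N^d/d!$. ∎

## 5. Conclusions

For functions concentrated on ellipsoids in space and frequency, we have found the optimal Hermite scaling and its exact cost relative to the best possible method. The cost is a factor $\kappa_d\sim\sqrt{\pi d/2}$, and the corresponding bound holds uniformly in the dimension. The reputation of Hermite functions was formed in one dimension, where they lose a factor $\pi/2$. In high dimensions they are exponentially more efficient than the usual truncation methods. When the space–bandwidth product is proportional to $d$, their efficiency singles them out among all tensor-product bases.

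The results concern worst-case $L^2$ error and count parameters rather than arithmetic operations. A function with additional structure, such as low tensor rank or increasing smoothness at infinity, may be better served by another method. The results also do not make tensor Gauss–Hermite grids efficient, since such a grid has about $d!$ times more points than the total-degree space has dimensions when $N$ is large. If only point values are available, randomized weighted least squares [8] attains the projection error in mean square, up to an absolute constant, from $O(|I(r)|)$ samples.
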